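\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Connectivity-Preserving Important Separators:\\ A Single-Exponential Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connectivity-preserving important separators extend important separators to cut-uncut problems, in which a separator must also leave a given terminal set connected. Kenig introduced them and proved that an undirected graph has $2^{O(k^2\log k)}$ of them of size at most $k$.

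We improve this bound to $2^{O(k)}$ and enumerate the separators deterministically in $2^{O(k)}(n+m)$ time, where $n$ and $m$ are the numbers of vertices and edges. Both bounds are optimal up to the constant in the exponent. The proof shows that $O(k)$ yes/no questions about an unknown separator suffice to construct a connected set that contains the terminals and avoids the separator.

As consequences, we obtain single-exponential algorithms for edge-deletion \textsc{Multiway Cut-Uncut} with any number of terminal classes, for vertex-deletion \textsc{Multiway Cut-Uncut} with any fixed number of classes, and for \textsc{Annotated Odd Cycle Transversal} with terminal connectivity.
\end{abstract}

\section{Introduction}

Important separators~\cite{Marx} reduce many questions about all small cuts of a graph to questions about a few of them. There are at most $4^k$ important separators of size at most $k$~\cite{CLL,Book}, which leads to single-exponential algorithms for problems such as \textsc{Multiway Cut}. In a \emph{cut-uncut} problem, the solution must also leave certain terminals connected~\cite{CCHPP,BFHS}. The usual exchange argument then fails, because moving a separator can destroy the paths that join those terminals.

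Kenig~\cite{Kenig} proposed the following replacement. Let $G$ be an undirected graph, let $s,t$ be vertices, and let $s\in A\subseteq V(G)\setminus\{t\}$. Write $C_s(G-S)$ for the component of $G-S$ that contains $s$. An inclusion-minimal $s,t$-separator $S$ is \emph{connectivity-preserving}, or CP, with respect to $A$ if $A\subseteq C_s(G-S)$. It is \emph{CP-important} if no CP separator $S'$ satisfies
\[
C_s(G-S')\subsetneq C_s(G-S)\qquad\text{and}\qquad |S'|\le |S|.
\]
The main theorem of~\cite{Kenig} bounds the number of CP-important separators of size at most $k$ by $2^{O(k^2\log k)}$. It enumerates them in $2^{O(k^2\log k)}\cdot n\cdot T(n,m)$ time, where $T(n,m)$ is the time needed to find a minimum $s,t$-separator. We are not aware of any later improvement.

\paragraph*{Our contribution.}
We show that the connectivity constraint changes only the base of the exponential in the classical bound.

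\begin{theorem}\label{thm:main}
Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, let $s\in A\subseteq V(G)\setminus\{t\}$, and let $k\ge0$. There are $2^{O(k)}$ CP-important $s,t$-separators with respect to $A$ of size at most $k$. They can be enumerated deterministically in $2^{O(k)}(n+m)$ time.
\end{theorem}

The proof gives the explicit count $2^{90k}$. We have not tried to optimize the constant.

We regard the separator $S$ as hidden and design a procedure that may ask yes/no questions about it. The main step, Theorem~\ref{thm:connect}, uses $O(|S|)$ questions to find a connected set that contains $A$ and avoids $S$. Another $2|S|$ questions then identify $S$. Trying every sequence of answers proves Theorem~\ref{thm:main}.

A search that connects the terminals one at a time can run into the same vertices of $S$ again and again. To avoid paying for them repeatedly, we store a family of disjoint paths. Each stored path is known to contain a vertex of $S$, although we do not know which one. A later search stops when it touches a stored path. A constant number of questions about the point of contact then completes a connection, exposes a vertex of $S$, or improves the family. The last two events can occur only $O(|S|)$ times in total.

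\subsection{Applications}

The first consequence is a faster algorithm for the source-component optimization problem of~\cite[Corollary~1.2]{Kenig}.

\begin{corollary}\label{cor:source}
Let $s\ne t$ and $A,B\subseteq V(G)\setminus\{s,t\}$. Among the minimal $s,t$-separators $S$ with $|S|\le k$, $A\subseteq C_s(G-S)$ and $B\cap C_s(G-S)=\emptyset$, a smallest one can be found in $2^{O(k)}(n+m)$ time, if one exists.
\end{corollary}

\paragraph*{Multiway Cut-Uncut.}
The input of \textsc{Mixed Multiway Cut-Uncut} is a graph with disjoint nonempty terminal classes $A_1,\dots,A_r$ and two budgets $k,\ell$. We may delete at most $k$ nonterminal vertices and at most $\ell$ edges. Afterwards, two terminals must be connected exactly when they belong to the same class.

\begin{theorem}\label{thm:mwcu}
\textsc{Mixed Multiway Cut-Uncut} can be solved deterministically in $f\cdot(n+m)^{O(1)}$ time, where
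\begin{enumerate}[label=(\roman*),nosep]
\item $f=2^{O(\ell)}$ if $k=0$, for any number of classes;
\item $f=2^{O(rk)}$ if $\ell=0$;
\item $f=2^{O((k+\ell)^2)}$ if $r=2$.
\end{enumerate}
\end{theorem}

In particular, \textsc{Two-Sets Cut-Uncut}, the case $r=2$, is solvable in single-exponential time for either kind of deletion. Put $p=k+\ell$. The best earlier parameter dependence that we know is $2^{O(p^2\log p)}$. It is due to Chitnis et al.~\cite{CCHPP} for a single kind of deletion, and to Kenig~\cite{Kenig} for the mixed problem with fixed $r$. For vertex deletion with unrestricted $r$, part~(ii) does not improve on~\cite{CCHPP}.

\paragraph*{Annotated Odd Cycle Transversal with terminal connectivity.}
Here the input contains a nonempty set $A$ and a map $\phi:A\to\{0,1\}$. We must delete at most $k$ vertices outside $A$ so that $A$ lies in one component and $\phi$ extends to a proper two-colouring of the remaining graph. The algorithm of~\cite{Kenig} has parameter dependence $2^{O(k^2\log k)}$.

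\begin{theorem}\label{thm:oct}
\textsc{Annotated Odd Cycle Transversal} with terminal connectivity can be solved deterministically in $2^{O(k)}(n+m)^{O(1)}$ time.
\end{theorem}

\paragraph*{Related Work.}
Other generalizations of important separators constrain the side that is being maximized. Jansen, de Kroon and W{\l}odarczyk~\cite{JKW} prove a $2^{O(k)}$ bound for maximal connected sets with at most $k$ neighbours that exclude finitely many induced subgraphs. Bla\v{z}ej et al.~\cite{BJORS} obtain a bound independent of the graph for every hereditary CMSO property of the maximized side. In our setting the constraint is on the side that is being minimized, and it is not hereditary. Unbreakable decompositions have recently given single-exponential algorithms for \textsc{Minimum Bisection}~\cite{AKW,Kumabe}; we do not use such decompositions.

Several of our ingredients are known. Branching on a vertex of a furthest minimum cut is the method of Chen, Liu and Lu~\cite{CLL}, and Lemma~\ref{lem:enclose} is that method with witness paths recorded. The fact that augmentation preserves the ends of disjoint paths goes back to Perfect~\cite{Perfect}. Solving the two sides of a small separator recursively is a standard device, used for example in~\cite{CCHPP}. The final filtering step and the reductions in Section~\ref{sec:apps} follow~\cite{Kenig}. The new ingredient is the family of stored paths and its analysis in Section~\ref{sec:enum}.

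\subsection{Limits of improvement}

For $A=\{s\}$, CP-important separators are ordinary important separators. The classical binary-tree example (see~\cite[Chapter~8]{Book}) therefore shows that the exponent in Theorem~\ref{thm:main} has the right order.

\begin{proposition}\label{prop:lower}
For every $k\ge1$ there is a graph with $\frac1k\binom{2k-2}{k-1}=\Omega(4^k/k^{3/2})$ CP-important $s,t$-separators of size $k$ with respect to $\{s\}$.
\end{proposition}

The restriction to undirected graphs is also necessary: in directed graphs no bound in terms of $k$ exists~\cite[Theorem~1.5]{Kenig}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and the question model. Section~\ref{sec:fans} develops the tools for growing a region. Section~\ref{sec:enum} proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} derives the applications. The appendices prove a standard flow lemma and Proposition~\ref{prop:lower}.

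\section{Preliminaries and Notation}\label{sec:prelim}

Graphs are finite, simple and undirected. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$, and let $N[X]=X\cup N(X)$. We write $C_X(H)$ for the union of the components of $H$ that meet $X$. Disjoint paths are vertex-disjoint. For a family $\W$ of paths, $V(\W)$ is the set of their vertices. A path is nonempty unless we explicitly allow it to be empty.

\subsection{Minimal Separators}

For disjoint sets $X$ and $Y$, an \emph{$X,Y$-separator} is a set of vertices outside $X\cup Y$ that meets every path from $X$ to $Y$. We use the following well-known characterization.

\begin{lemma}[see~\cite{BBC}]\label{lem:full}
An $s,t$-separator $S$ of $G$ is inclusion-minimal if and only if $N(C_s(G-S))=N(C_t(G-S))=S$.
\end{lemma}

Let $F$ and $\Omega$ be disjoint vertex sets of a graph $H$. An \emph{$F,\Omega$-link} is a path in $H-(F\cup\Omega)$ whose first vertex has a neighbour in $F$ and whose last vertex has a neighbour in $\Omega$. The next lemma describes one step of the augmenting-path algorithm. Its proof is in Appendix~\ref{app:flow}.

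\begin{lemma}\label{lem:flow}
Given $\lambda$ disjoint $F,\Omega$-links, one can find one of the following in linear time:
\begin{enumerate}[label=(\alph*),nosep]
\item an edge between $F$ and $\Omega$;
\item $\lambda+1$ disjoint $F,\Omega$-links whose first vertices include the first vertices of the given links, and whose last vertices include the last vertices of the given links;
\item a set $F'\supseteq F$ with $N[F']\cap\Omega=\emptyset$ and the following properties. The set $N(F')$ consists of one vertex from each given link. The vertices of a link that lie in $F'$ are exactly those that precede this vertex. For every $z\in N(F')$, there is no $(F'\cup\{z\}),\Omega$-separator of size at most $\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Hidden Separators}

\begin{definition}
A \emph{triple} of $H$ is a partition $(R,S,D)$ of $V(H)$, with empty parts allowed, such that no edge joins $R$ to $D$. A set $Y\subseteq D$ \emph{supports} the triple if every $v\in S$ is joined to $Y$ by a path whose vertices other than $v$ all lie in $D$. A path is \emph{hit} if it contains a vertex of $S$, and \emph{clean} otherwise. The empty path is clean.
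\end{definition}

A clean path lies entirely in $R$ or entirely in $D$. This gives a fact that we use throughout.

\begin{observation}\label{obs:clean}
A clean path that contains a vertex of $R$, or has a neighbour in $R$, lies in $R$. The same holds for $D$.
\end{observation}

Our procedures know the graph but not the triple. They may ask arbitrary yes/no questions about the triple, and are otherwise deterministic. Suppose that, for every triple of interest, a procedure asks at most $q$ questions and takes time at most $\tau$. We can then \emph{simulate} it on all $2^q$ answer strings of length $q$. A run is abandoned if it exceeds either bound or reaches an undefined operation. In time $O(2^q\tau)$, this produces a list of at most $2^q$ outputs that contains the output for every triple of interest. We therefore analyse only truthful answers.

\medskip\noindent\textbf{A small example.}
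Take paths $u_i,v_i,t$ for $1\le i\le k$, join both $s$ and a new vertex $a$ to every $u_i$, and let $A=\{s,a\}$. The CP-important separators are the $k$ sets $\{v_i\}\cup\{u_j:j\ne i\}$. Thus a single connection between two terminals can require $\log_2 k$ questions. To obtain a total of $O(k)$, we must share such costs among the connections.

\section{Growing Regions Along Disjoint Paths}\label{sec:fans}

We will grow regions from both sides of the hidden separator. This section defines the common data structure and uses it from the side of $D$.

\subsection{Fans}

\begin{definition}
Let $X\subseteq F$ and $\Omega$ be vertex sets of $H$ with $F\cap\Omega=\emptyset$. A \emph{probe} is a path whose first vertex has a neighbour in $X$, and which consists of a possibly empty segment in $F\setminus X$ followed by an $F,\Omega$-link. This link is the \emph{tail} of the probe, and its first vertex is the \emph{gate}. The part of the probe up to and including the gate is the \emph{head}.

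A \emph{fan} from $X$ to $\Omega$ with \emph{region} $F$ is a family of disjoint probes such that every vertex of $N(F)$ is a gate or has a neighbour in $X$.
\end{definition}

The empty family is a fan with region $X$. To \emph{extend} a fan with $\lambda$ probes, we apply Lemma~\ref{lem:flow} to its tails. The result is either a contact or a push.

\paragraph*{Contact.}
Outcomes (a) and (b) give a \emph{proposal} of $\lambda+1$ disjoint paths, a distinguished member $P^*$ of the proposal, and a vertex $p\in\Omega$.

In outcome (b), every old gate starts a new link, and we prepend the old segment in $F$ to that link. The remaining link starts at a vertex of $N(F)$ that was not a gate. That vertex has a neighbour in $X$, so this link is itself a probe. These $\lambda+1$ probes form the proposal. It is a fan that contains all old heads and all old last vertices. Let $P^*$ be the probe whose last vertex is new, and let $p\in\Omega$ be a neighbour of that vertex.

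In outcome (a), let $p$ be the end of the edge in $\Omega$. It lies in $N(F)$ and is not a gate, so it has a neighbour in $X$. The proposal consists of the old probes and the empty path $P^*$.

A contact does not change the fan unless we \emph{adopt} the proposal.

\paragraph*{Push.}
In outcome (c), we replace $F$ by $F'$. The probes remain the same paths and their heads can only grow. Afterwards, $N(F)$ is exactly the set of gates, and $N[F]\cap\Omega=\emptyset$.

\paragraph*{Advance.}
Immediately after a push, we may \emph{advance} along a probe whose gate $z$ is not its last vertex. We add $z$ to $F$, add either $z$ alone or the whole head to $X$, and replace the probe by its part after $z$. The result is a fan, because every new vertex of $N(F)$ is adjacent to $z$.

\begin{lemma}\label{lem:advance}
The first extension after an advance is a contact.
\end{lemma}
\begin{proof}
Let $F'$ be the region before the advance and $\lambda$ the number of probes. Another push would produce an $(F'\cup\{z\}),\Omega$-separator of size $\lambda$. This contradicts Lemma~\ref{lem:flow}(c) for the preceding push.
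\end{proof}

\subsection{Enclosing a Set}

Given $K\subseteq R$, the next lemma finds a set $Z$ with $K\subseteq Z\subseteq R$ and a small boundary. It also returns one hit path for every two questions it may ask.

\begin{lemma}\label{lem:enclose}
Let $(R,S,D)$ be a hidden triple of $H$. Suppose we are given $K\subseteq R$ and a supporting set $Y$. One can compute a set $M\subseteq(R\cup S)\setminus K$, a set $Y'$ with $Y\subseteq Y'\subseteq D$, and paths $W_v$ for $v\in M$, such that the following hold for $Z=C_K(H-M)$.
\begin{enumerate}[label=(\roman*),nosep]
\item $Z\subseteq R$. In particular, $M$ separates $K$ from $Y$.
\item The paths $W_v$ are disjoint and hit, and they avoid $Z\cup Y'$. The path $W_v$ starts at a neighbour of $Y'$ and ends at $v$. In particular, $|M|\le|S|$.
\end{enumerate}
The procedure asks at most $2|M|$ questions and performs $O(|M|+1)$ linear-time steps.
\end{lemma}
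\begin{proof}
Start with $Y'=F=Y$ and $M=\emptyset$. We maintain a fan from $Y'$ to $K$ in $H-M$ with region $F$, initially empty, and extend it repeatedly.

At a contact, outcome (a) is impossible, because $Y'\subseteq D$ has no neighbour in $K\subseteq R$. We adopt the proposal. After a push, we stop if the fan is empty. Otherwise we choose a probe and ask whether its gate $z$ lies in $D$.
\begin{itemize}[nosep]
\item If $z\in D$, then $z$ has no neighbour in $K$, so it is not the last vertex of the probe. We advance, adding only $z$ to $Y'$.
\item If $z\notin D$, we let $W_z$ be the head of the probe, add $z$ to $M$, and remove the probe. The other probes form a fan in the new graph $H-M$.
\end{itemize}

When $W_z$ is recorded, it lies in $F\cup M$ and is disjoint from $Y'$ and from the other probes. Later operations add to $Y'$ and to the probes only vertices outside $F\cup M$. Hence the recorded paths and the current probes are always disjoint from one another and from $Y'$. By Observation~\ref{obs:clean}, they are all hit: a probe has neighbours in both $D$ and $R$, and $W_z$ has a neighbour in $D$ but contains $z\notin D$.

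Thus $|M|$ plus the number of probes is at most $|S|$. Each contact increases this sum by one, and no other step changes it. Every positive answer is followed by a contact, by Lemma~\ref{lem:advance}, and every negative answer enlarges $M$. So the procedure stops, after exactly $|M|$ contacts and at most $2|M|$ questions.

At the end, $N_H(F)\subseteq M$ and $F\cap K=\emptyset$, so $Z\cap F=\emptyset$. Since $Y'\subseteq F$ and each $W_v$ lies in $F\cup M$, this proves (ii). Suppose that $Z\not\subseteq R$. Every component of $H[Z]$ meets $K\subseteq R$, so $Z$ contains a vertex $v\in S$. The supporting path from $v$ to $Y$ avoids $M$, because $M\cap D=\emptyset$. Then $Z$ meets $Y\subseteq F$, a contradiction. This proves (i).
\end{proof}

\section{Enumerating Connectivity-Preserving Important Separators}\label{sec:enum}

The following theorem is the core of the paper.

\begin{theorem}\label{thm:connect}
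Let $(R,S,D)$ be a hidden triple of $G$. Suppose we are given $A\subseteq R$ and a supporting set $Y$. With at most $88|S|$ questions and in $O((|S|+1)(n+m))$ time, one can compute a set $U$ with $A\subseteq U\subseteq R$ such that any two vertices of $A$ that are connected in $G[R]$ are also connected in $G[U]$.
\end{theorem}

The recursion works with a set of vertices that already count as connected, and with the stored paths described in the introduction.

\begin{definition}
An \emph{instance} is a tuple $I=(H,C,Y,T,\W)$ together with a hidden triple $(R,S,D)$ of $H$, subject to the following conditions.
\begin{itemize}[nosep]
\item The \emph{root} $C$ and the set $T$ of \emph{terminals} are subsets of $R$. They may be empty and may overlap.
\item $Y$ supports the triple.
\item $\W$ is a family of disjoint hit paths in $H-(C\cup Y)$, called \emph{wires}. Every wire has at least one \emph{anchored} end, that is, an end with a neighbour in $C\cup Y$.
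\end{itemize}
Let $H^C$ be obtained from $H$ by making $C$ a clique. A \emph{solution} of $I$ is a set $U$ with $C\cup T\subseteq U\subseteq R$ such that any two vertices of $C\cup T$ that are connected in $H^C[R]$ are also connected in $H^C[U]$.
\end{definition}

If $T=\emptyset$, then $C$ is a solution. The \emph{weight} of a wire is its number of anchored ends, where a one-vertex wire has two coinciding ends. Let $w(\W)$ be the total weight. We measure progress by the potential
\[
\Phi(I)=3|S|-w(\W).
\]
Since the wires are disjoint and hit, $0\le\Phi(I)\le3|S|$. The potential is used only in the analysis.

\begin{lemma}\label{lem:round}
Given an instance $I$ with $T\ne\emptyset$, one can compute one or two instances $I_j$, with terminal sets $T_j$, whose solutions can be combined into a solution of $I$ in linear time. Put $g=\Phi(I)-\sum_j\Phi(I_j)$. Then
\[
g\ge0\qquad\text{and}\qquad \sum_j|T_j|\le|T|-1+2g.
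\]
The computation asks at most $12g+7$ questions and performs $O(g+1)$ linear-time steps. The graph of each $I_j$ is an induced subgraph of $H$ with at most one pendant vertex added. Its triple is the restriction of $(R,S,D)$, with the added vertex placed in $R$.
\end{lemma}

We call this computation a \emph{round}. We first describe it and then prove the lemma.

\subsection{One Round}

Choose $x_0\in T$ and attach a new pendant vertex $x$ to it. Put $x$ in $R$, and replace $x_0$ by $x$ in $T$. A solution $U$ of the modified instance gives the solution $(U\setminus\{x\})\cup\{x_0\}$ of the original one, and the potential is unchanged. From now on $I$ denotes the modified instance. The purpose of this step is to have a terminal outside
\[
\Omega=C\cup Y\cup V(\W).
\]

The round grows a set $K$ and a fan $\Q$ from $K$ to $\Omega$ with region $F$. Initially $K=F=\{x\}$ and $\Q=\emptyset$. Some probes will be \emph{marked}. The round also modifies $H$, $C$, $Y$ and $\W$, and $\Omega$ always refers to their current values. The set $C\cup Y$ will only grow, while $\Omega$ will only shrink. We maintain three invariants.
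\begin{enumerate}[label=(Inv\arabic*),leftmargin=*,nosep]
\item $(H,C,Y,T,\W)$ is an instance, and $K$ is a connected subset of $R$ that contains $x$.
\item Every probe is hit, and its last vertex has a neighbour in $C\cup Y$.
\item The head of every marked probe is hit.
\end{enumerate}
We extend the fan repeatedly. A push is handled by Phase~1 and a contact by Phase~2. The round ends in Phase~3, with either a \emph{join} or a \emph{split}.

\paragraph*{Phase 1: After a Push.}
If every probe is marked, which includes the case $\Q=\emptyset$, we end the round with a split. Otherwise we choose an unmarked probe and ask whether its head is hit. If it is, we mark the probe.

If the head is clean, it lies in $R$ by Observation~\ref{obs:clean}. The probe is hit, so its gate is not its last vertex. We advance, adding the whole head to $K$. The remainder of the probe is still hit and has the same last vertex, so the invariants hold.

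\paragraph*{Phase 2: After a Contact.}
Let $\lambda=|\Q|$, and let $P^*$ and $p$ be given by the contact. We first ask whether one of the $\lambda$ paths of the proposal other than $P^*$ is clean. If so, we find such a path $L$ with at most $\lambda$ further questions. It lies in $R$. Its last vertex has a neighbour in $C\cup Y$ by (Inv2), and this neighbour must be in $C$. We end the round with a join along $L$.

Assume now that these $\lambda$ paths are all hit. If $p\in C\cup Y$, we go directly to the test below. Otherwise $p$ lies on a wire $W$. Number the ends of $W$ by $1$ and $2$. Let $W_i$ be the possibly empty part of $W-p$ on the side of end $i$, directed away from $p$. Four questions reveal which of $R,S,D$ contains $p$, and which of $W_1,W_2$ are hit. There are four cases.

\begin{enumerate}[label=\textbf{Case \arabic*.},leftmargin=*]
\item \emph{$p\in S$.} Delete $p$ from $H$, remove $W$ from $\W$, and discard the proposal. The set $Y$ still supports the triple, and $\Q$ is still a fan.

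\item \emph{$p\in D$.} Some $W_i$ is hit. Add $p$ to $Y$ and replace $W$ by $W_i$. The end of $W_i$ next to $p$ is anchored, so the weight does not decrease. Go to the test.

\item \emph{$p\in R$, and $W_i$ is clean for some anchored end $i$.} The path $pW_i$ lies in $R$ and contains end $i$, so it has a neighbour in $C$. Add its vertices to $C$. Replace $W$ by the other part $W_{3-i}$, which is hit. The end of that part next to $p$ is anchored, so the weight does not decrease. Go to the test.

\item \emph{$p\in R$, and $W_i$ is hit for every anchored end $i$.} Assume that end $1$ is anchored. Replace $W$ by $W_2$ if end $2$ is anchored, and remove $W$ from $\W$ otherwise. The total weight decreases by at most one. Replace $P^*$ by the concatenation $P^*pW_1$ and adopt the proposal.

The appended vertices belonged to $\Omega$, so they lie outside $F$ and outside the other probes. They no longer belong to $\Omega$. The path $P^*pW_1$ is hit, starts at a neighbour of $K$, and ends at a neighbour of $C\cup Y$. Hence the new family is a fan satisfying (Inv2).
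\end{enumerate}

\noindent\emph{The test.} At this point $p\in C\cup Y$. We ask whether $P^*$ is hit. If it is, then $P^*$ is nonempty and we adopt the proposal, which satisfies (Inv2). If $P^*$ is clean, then $K\cup V(P^*)$ is a connected subset of $R$ adjacent to $p$. Therefore $p\in C$, and we end the round with a join along the possibly empty path $L=P^*$.

Whenever we adopt a proposal, the probes that carry the previously marked heads are marked and the others are unmarked. This preserves (Inv3).

\paragraph*{Phase 3: Ending the Round.}
In a \emph{join}, the last proposal has not been adopted, so $\Q$ still satisfies (Inv2). We have a path $L$ in $R$ such that $K\cup V(L)$ is connected and has a neighbour in $C$. We create the single instance
\[
I'=(H,\ C\cup K,\ Y,\ T\setminus\{x\},\ \W\cup\Q).
\]
The probes avoid $K\cup\Omega$, and each becomes a wire of weight two. Given a solution $U'$ of $I'$, we return $U'\cup V(L)$. The path $L$ may intersect the new wires; this is harmless because $L$ is not added to the root.

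In a \emph{split}, let $B=N(F)$ be the set of gates. Recall that $F\cup B$ is disjoint from $\Omega$. With $2|B|$ questions we learn which of $R,S,D$ contains each vertex of $B$. Define
\[
H_{\inn}=H[F\cup(B\setminus S)],\qquad H_{\out}=H-\bigl(F\cup(B\cap S)\bigr).
\]
A supporting path from a vertex of $S\cap F$ must leave $F$, and its first vertex outside $F$ lies in $B\cap D$. Hence $B\cap D$ supports the triple of $H_{\inn}$. A supporting path from a vertex of $S\setminus(F\cup B)$ either avoids $F\cup B$ or first meets it in $B\cap D$. Hence $Y\cup(B\cap D)$ supports the triple of $H_{\out}$.

Apply Lemma~\ref{lem:enclose} to $H_{\inn}$, the set $K$ and the supporting set $B\cap D$. This gives $M$, $Y'$, $Z$ and the paths $W_v$. The set $Z$ is connected because $K$ is. We create the two instances
\begin{align*}
I_{\inn}&=\bigl(H_{\inn},\ Z,\ Y',\ ((T\cap F)\setminus\{x\})\cup(B\cap R),\ \{W_v:v\in M\}\bigr),\\
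I_{\out}&=\bigl(H_{\out},\ C,\ Y\cup(B\cap D),\ (T\setminus F)\cup(B\cap R),\ \W\bigr).
\end{align*}
Given solutions $U_{\inn}$ and $U_{\out}$, we return their union.

\subsection{Correctness and Progress}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
\emph{Correctness.} Let $C_0$ be the root at the start of the round, and $C$ the root at its end. The round deletes only vertices of $S$, so it does not change $H[R]$. In both endings, the returned set $U$ satisfies $C_0\cup T\subseteq U\subseteq R$. The root grows only in Case~3, by a path adjacent to the current root. Thus any two vertices of $C$ are connected in $H^{C_0}[C]$.

Let $u,v\in C_0\cup T$ be joined by a path $P$ in $H^{C_0}[R]$. We show that they are connected in $H^{C_0}[U]$.

In a join, $u$ and $v$ belong to the root or the terminal set of $I'$, and $P$ is a path of $H^{C\cup K}[R]$. So they are joined by a path in $H^{C\cup K}[U']$. The set $C\cup K\cup V(L)$ is contained in $U$ and is connected in $H^{C_0}$. Every added clique edge on the path can therefore be replaced by a walk in $H^{C_0}[U]$.

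In a split, cut $P$ into pieces at its vertices in $B$. Since $B=N(F)$ and $C_0$ avoids $F\cup B$, each piece either avoids $F$ or is a path of $H_{\inn}$ that meets $F$. The ends of a piece of the first kind belong to the root or the terminal set of $I_{\out}$. They are therefore connected in $H_{\out}^{C}[U_{\out}]$, and hence in $H^{C_0}[U_{\out}]$. The ends of a piece of the second kind are terminals of $I_{\inn}$ or equal to $x\in Z$. They are connected in $H_{\inn}^{Z}[U_{\inn}]$, and hence in $H[U_{\inn}]$, because $Z$ is connected. Concatenating these connections joins $u$ to $v$.

\medskip\noindent\emph{Progress during the round.} In terms of the current instance and fan, let
\[
\Psi=3|S|-w(\W)-2|\Q|.
\]
Initially $\Psi=\Phi(I)$. The wires and probes are disjoint and hit, so $\Psi\ge0$ at all times. Pushes, marks and advances do not change $\Psi$. Every contact that does not end the round decreases $\Psi$ by at least one:
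\begin{itemize}[nosep]
\item In Case~1, $|S|$ decreases by one and the weight by at most two.
\item In Case~4, the weight decreases by at most one and a probe is gained.
\item Otherwise the weight does not decrease and a probe is gained.
\end{itemize}
A contact that ends the round does not increase $\Psi$.

Let $c$ be the number of contacts that do not end the round; it is finite because $\Psi\ge0$. By Lemma~\ref{lem:advance}, there are at most $c+1$ advances. Marks are never lost, so the number of marking steps is at most the number of probes. Every push is followed by a mark, an advance or the split. Hence the round ends. From now on, $\lambda$ and $\Psi$ denote the final number of probes and the final value of $\Psi$. We have
\begin{equation}\label{eq:round}
\lambda\le c\qquad\text{and}\qquad \Psi\le\Phi(I)-c.
\end{equation}

\noindent\emph{Progress at the end of the round.} In a join, every probe becomes a wire of weight two. So $\Phi(I')\le\Psi$, and $g\ge c$.

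In a split, let $b=|B\cap S|$, and take $N(Z)\subseteq M$ in the graph $H_{\inn}$. The $\lambda-b$ heads whose gates are not in $S$ are disjoint paths of $H_{\inn}$. Each starts at a neighbour of $K\subseteq Z$. Each is hit by (Inv3), so it is not contained in $Z\subseteq R$. Its first vertex outside $Z$ lies in $N(Z)$. Therefore
\begin{equation}\label{eq:boundary}
|M|\ge|N(Z)|\ge\lambda-b.
\end{equation}
Every wire $W_v$ of $I_{\inn}$ has its first end anchored, and it has both ends anchored if $v\in N(Z)$. These wires thus have total weight at least $|M|+|N(Z)|$. The wires of $I_{\out}$ keep their anchored ends. The $b$ vertices of $B\cap S$ belong to neither instance, and every other vertex of $S$ belongs to exactly one. Consequently,
\begin{align*}
\Phi(I_{\inn})+\Phi(I_{\out})
&\le 3(|S|-b)-w(\W)-|M|-|N(Z)|\\
&=\Psi+2\lambda-3b-|M|-|N(Z)|\\
&\le\Psi+\lambda-2b-|M|.
\end{align*}
By~\eqref{eq:round}, we get $g\ge c-\lambda+2b+|M|$. Together with~\eqref{eq:boundary}, this gives $g\ge c$. Together with $c\ge\lambda$, it gives $g\ge|M|$.

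\medskip\noindent\emph{The bounds.} In both endings $0\le\lambda\le c\le g$. A join removes the terminal $x$. A split removes $x$ and adds at most $\lambda$ terminals to each of the two instances. Thus $\sum_j|T_j|\le|T|-1+2g$.

Apart from locating $L$, each contact uses at most six questions. Phase~1 uses at most $\lambda+c+1$ questions in total. Locating $L$ in a join uses at most $\lambda\le g$ questions, and a split uses at most $2\lambda+2|M|\le4g$. The total is at most
\[
6(g+1)+(2g+1)+4g=12g+7.
\]
The same counts show that the round performs $O(g+1)$ linear-time steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}]
Apply Lemma~\ref{lem:enclose} to $G$ with $K=A$, obtaining $M$ and $Z$. Ask which vertices of $M$ lie in $R$, and put $T=M\cap R$. So far we have asked at most $3|S|$ questions, and $|T|\le|S|$. Solve the instance $(G,\emptyset,Y,T,\emptyset)$ by applying Lemma~\ref{lem:round} recursively. Let $U_0$ be the solution, and return $U=Z\cup U_0$.

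Clearly $A\subseteq U\subseteq R$. Consider a path in $G[R]$ between two vertices of $A$. If it avoids $M$, it lies in $Z$. Otherwise, its parts before the first and after the last vertex of $M$ lie in $Z$. Those two vertices of $M$ are terminals that are connected in $G[R]$, so they are connected in $G[U_0]$. In either case the ends of the path are connected in $G[U]$.

By Lemma~\ref{lem:round}, each round decreases the sum of $|T|+2\Phi$ over the unsolved instances by at least one. This sum is nonnegative and initially at most $7|S|$, so there are at most $7|S|$ rounds. The values $g$ of all rounds add up to at most the initial potential $3|S|$. The total number of questions is therefore at most
\[
3|S|+12\cdot3|S|+7\cdot7|S|=88|S|.
\]
There are $O(|S|+1)$ linear-time steps. At most $7|S|\le7n$ pendant vertices are added, so every graph in the recursion has size $O(n+m)$.
\end{proof}

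\subsection{Exact Enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a CP-important separator of size at most $k$. Put $D=C_t(G-S)$ and $R=V(G)\setminus(D\cup S)$. By Lemma~\ref{lem:full}, $S=N(D)$, so $(R,S,D)$ is a triple supported by $\{t\}$. We describe a procedure that outputs $S$ after at most $90|S|$ questions about this triple.

First apply Theorem~\ref{thm:connect}, and let $K$ be the component of $G[U]$ that contains $s$. Since $A\subseteq C_s(G-S)\subseteq R$, we have $A\subseteq K\subseteq R$. Next apply Lemma~\ref{lem:enclose} to $K$ and $\{t\}$. With at most $2|S|$ further questions, it gives a $K,t$-separator $M$ with $|M|\le|S|$ and $M\cap D=\emptyset$. Compute
\[
D'=C_t(G-M),\qquad R'=C_s\bigl(G-N(D')\bigr),\qquad S'=N(R'),
\]
and output $S'$.

We have $S'\subseteq N(D')\subseteq M$, and $R'$ is disjoint from $N[D']$. Thus $S'$ is an $s,t$-separator with $C_s(G-S')=R'$ and $D'\subseteq C_t(G-S')$. Every vertex of $S'$ has neighbours in both $R'$ and $D'$, so $S'$ is minimal by Lemma~\ref{lem:full}. The connected set $K$ avoids $M$, so $A\subseteq K\subseteq R'$. Hence $S'$ is CP, and $|S'|\le|S|$.

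The connected set $D$ also avoids $M$, so $D\subseteq D'$ and $S=N(D)\subseteq N[D']$. It follows that $R'$ avoids $S$, and so $R'\subseteq C_s(G-S)$. Since $S$ is CP-important, equality holds. Lemma~\ref{lem:full} now gives $S'=S$.

Simulate this procedure on all answer strings of length $90k$. In $2^{O(k)}(n+m)$ time, we obtain a list of at most $2^{90k}$ sets that contains every CP-important separator of size at most $k$. This proves the bound on their number.

It remains to filter the list, which we do as in~\cite{Kenig}. Remove duplicates and all sets that are not CP minimal separators of size at most $k$. Then remove every separator for which the list contains a separator of no greater size with a strictly smaller source component. No CP-important separator is removed. Conversely, suppose that a CP separator $S$ of size at most $k$ is not CP-important. Repeatedly pass to a CP separator of no greater size with a strictly smaller source component. This process ends at a CP-important separator, which is in the list and causes $S$ to be removed. For a list of length $h$, filtering takes $O(h(n+m)+h^2n)$ time, which is $2^{O(k)}(n+m)$.
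\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Proof of Corollary~\ref{cor:source}}

Enumerate the CP-important separators of size at most $k$ with respect to $A\cup\{s\}$. Return a smallest one whose source component avoids $B$. This is correct because every feasible separator leads, by the descent used in the last proof, to a CP-important separator of no greater size whose source component is contained in its own. That separator is feasible as well.\qed

\subsection{Multiway Cut-Uncut}

We use two known algorithms.
\begin{itemize}[nosep]
\item Given a graph with terminals, one can find at most $p$ nonterminal vertices whose deletion separates all terminals pairwise, or report that none exist, in $4^p n^{O(1)}$ time~\cite{CLL}.
\item Given a digraph, two vertices, disjoint arc sets $E_1,E_2$ and positive budgets $k,\ell$, one can find a cut between the two vertices that consists of at most $k$ arcs of $E_1$ and at most $\ell$ arcs of $E_2$, or report that none exists, in $2^{O((k+\ell)^2)}(n+m)^{O(1)}$ time~\cite[Theorem~1]{KLMPW}.
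\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:mwcu}]
Let $H$ be obtained by subdividing every edge of the input graph once. Solutions correspond to sets $X\subseteq V(H)$ of at most $k$ nonterminal original vertices and at most $\ell$ subdivision vertices such that the classes lie in distinct components $C_1,\dots,C_r$ of $H-X$.

Suppose that a solution exists, and take an inclusion-minimal one. Every $v\in N(C_i)$ has a neighbour in some $C_j$ with $j\ne i$, since otherwise $X\setminus\{v\}$ would be a solution. Therefore
\[
\bigl(C_i,\ N(C_i),\ V(H)\setminus N[C_i]\bigr)
\]
is a triple supported by $\bigcup_{j\ne i}A_j$. Apply Theorem~\ref{thm:connect} to this triple and $A_i$, and keep the component of the output that contains $A_i$. This gives a connected set $U_i$ with $A_i\subseteq U_i\subseteq C_i$. A subdivision vertex has only two neighbours, so the number of questions over all classes is at most
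\[
88\sum_{i=1}^r|N(C_i)|\le88(rk+2\ell).
\]

Simulate the $r$ procedures together on all answer strings of this length. Keep a resulting tuple $(U_1,\dots,U_r)$ if its sets are connected, pairwise disjoint and pairwise nonadjacent, and $A_i\subseteq U_i$ for every $i$. For each such tuple, contract every $U_i$ to a terminal and look for a set that separates these terminals pairwise within the two budgets. Any such set solves the original instance, because it leaves each $U_i$ intact. For the tuple obtained from truthful answers, $X$ is such a set.

If $k=0$ or $\ell=0$, replace each nonterminal vertex of the forbidden kind by $k+\ell+1$ copies with the same neighbourhood. No set within the budget contains all copies of a vertex, so the first algorithm above applies. This proves (i) and (ii).

If $r=2$ and both budgets are positive, replace each vertex $v$ by an arc $v^-v^+$, and each edge $uv$ by the arcs $u^+v^-$ and $v^+u^-$. Let $E_1$ and $E_2$ consist of the arcs $v^-v^+$ of the nonterminal original vertices and the nonterminal subdivision vertices, respectively. The second algorithm then proves (iii).
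\end{proof}

\subsection{Annotated Odd Cycle Transversal with terminal connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
Kenig~\cite[proof of Theorem~1.4]{Kenig} gives a deterministic algorithm for this problem with the following structure. After polynomial-time preprocessing, it enumerates the CP-important separators of size at most $2k$ in a single graph with at most $2n$ vertices and $2m$ edges. It then spends $2^{O(k)}(n+m)^{O(1)}$ time on each separator. Performing the enumeration by Theorem~\ref{thm:main} gives the stated running time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKW} A.~Anand, E.~Kipouridis, and K.~W\k{e}grzycki. Counting over unbreakable decompositions: A single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202, 2026.
\bibitem{BFHS} M.~Bentert, F.~V. Fomin, F.~Hauser, and S.~Saurabh. The parameterized complexity landscape of Two-Sets Cut-Uncut. In \emph{IPEC}, 2024.
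\bibitem{BBC} A.~Berry, J.-P. Bordat, and O.~Cogis. Generating all the minimal separators of a graph. \emph{Int. J. Found. Comput. Sci.}, 11(3):397--403, 2000.
\bibitem{BJORS} V.~Bla\v{z}ej, S.~Jana, J.~Olkowski, M.~S. Ramanujan, and P.~Strulo. Important cuts with logical constraints: A meta-theorem for Eulerian digraphs. arXiv:2611.19368, 2026.
\bibitem{CLL} J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica}, 55(1):1--13, 2009.
\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.}, 45(4):1171--1229, 2016.
\bibitem{Book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{JKW} B.~M.~P. Jansen, J.~J.~H. de~Kroon, and M.~W{\l}odarczyk. Single-exponential FPT algorithms for enumerating secluded $\mathcal F$-free subgraphs and deleting to scattered graph classes. \emph{J. Comput. Syst. Sci.}, 2025.
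\bibitem{Kenig} B.~Kenig. Connectivity-preserving important separators: A framework for cut-uncut problems. arXiv:2511.15849. Theorem numbers refer to the version current in December 2026.
\bibitem{KLMPW} S.~Kratsch, S.~Li, D.~Marx, M.~Pilipczuk, and M.~Wahlstr\"om. Multi-budgeted directed cuts. \emph{Algorithmica}, 82(8):2135--2155, 2020.
\bibitem{Kumabe} S.~Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition. arXiv:2611.05982, 2026.
\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theor. Comput. Sci.}, 351(3):394--406, 2006.
\bibitem{Perfect} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.}, 22:96--111, 1968.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Assume that no edge joins $F$ to $\Omega$. Build a network with a source, a sink, and an arc $v^-v^+$ of capacity one for each $v\notin F\cup\Omega$. Add the following arcs of infinite capacity:
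\begin{itemize}[nosep]
\item $u^+v^-$ and $v^+u^-$ for each edge $uv$ of $H-(F\cup\Omega)$;
\item an arc from the source to $v^-$ for each $v\in N(F)$;
\item an arc from $v^+$ to the sink for each $v\in N(\Omega)$.
\end{itemize}
The given links form a flow of value $\lambda$. We search its residual network.

Suppose that there is an augmenting path. It does not enter the source or leave the sink, so augmenting by one unit cancels no flow on arcs incident with them. Decomposing the new flow into paths and discarding cycles gives outcome (b).

Otherwise the flow is maximum. Let $\Sigma$ be the set of nodes that cannot reach the sink in the residual network. It is the source side of a minimum cut, and it contains the source side of every minimum cut. The arcs leaving $\Sigma$ are the arcs $v^-v^+$ for $v$ in some minimum $F,\Omega$-separator $B$, where $|B|=\lambda$.

Put $F'=C_F(H-B)$. Since $B$ is minimum, $N(F')=B$, and so $N[F']\cap\Omega=\emptyset$. Each of the $\lambda$ disjoint links meets $B$, and therefore meets it exactly once. Its part before $B$ lies in $F'$. Its part after $B$ is connected to $\Omega$ in $H-B$, and so lies outside $F'$.

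Finally, let $z\in B$, and suppose that $B'$ is an $(F'\cup\{z\}),\Omega$-separator of size at most $\lambda$. Remove the arcs $v^-v^+$ for $v\in B'$. The nodes still reachable from the source form the source side of a minimum cut. They include $z^+$, because $z$ can be reached from $F$ through $F'$. But $z^+\notin\Sigma$, a contradiction. This establishes outcome (c). All steps take linear time.\qed

\section{Proof of Proposition~\ref{prop:lower}}

Take a complete binary tree with $k$ levels. Join its root to a new vertex $t$ and all its leaves to a new vertex $s$. Let $n$ be the number of vertices of the resulting graph $G$.

A minimal $s,t$-separator $S$ meets every root-to-leaf path exactly once. Equivalently, $S$ is the leaf set of a subtree that contains the root and in which every node has zero or two children. The component $C_t(G-S)$ consists of $t$ and the $|S|-1$ internal nodes of this subtree. All other surviving vertices belong to $C_s(G-S)$. Hence
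\[
|C_s(G-S)|=n-2|S|.
\]
A strictly smaller source component therefore requires a strictly larger separator, so every minimal separator is CP-important with respect to $\{s\}$. Those of size $k$ correspond to the ordered full binary trees with $k$ leaves, each of which has at most $k$ levels. Their number is the Catalan number $\frac1k\binom{2k-2}{k-1}$.\qed

\end{document}
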